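\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\D}{{\sf D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{{\rm Per}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\fr}{\hfill$\blacksquare$}

\begin{document}

\title{Exact and strong relaxation of the Minkowski content\\ in metric measure spaces}
\author{Claude}
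\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every metric measure space a set of finite perimeter is a limit, in measure and in perimeter, of closed sets whose lower Minkowski content equals their perimeter. In $\RCD(K,\infty)$ spaces and in Carnot groups of any step the approximation holds in the $BV$ norm. In $\RCD(K,N)$ spaces and in Carnot groups the Minkowski content of the approximating sets can also be required to exist as a limit.
\end{abstract}

\section{Introduction}

Let $A$ be a Borel set in a metric measure space $(X,\sfd,\mm)$, let $A^r$ be its open $r$-neighbourhood, and put $\partial^rA:=A^r\cap(X\setminus A)^r$. The lower one-sided and two-sided Minkowski contents of $A$ are
\[
\cM_-(A):=\liminf_{r\downarrow0}\frac{\mm(A^r\setminus A)}{r},\qquad
\cS_-(A):=\liminf_{r\downarrow0}\frac{\mm(\partial^rA)}{2r},
\]
and the upper contents $\cM_+$, $\cS_+$ are obtained with $\limsup$. In a length space $\partial^rA=(\partial A)^r$, so that $\cS_\pm(A)$ are the usual contents of the boundary.

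All these quantities dominate the perimeter. Ambrosio, Di Marino and Gigli \cite[Theorem~3.6]{ADG} showed that $\Per(A)$ is the relaxation of $\cM_\pm$ under convergence in measure. Their approximating sets may have content larger than their perimeter, and their boundaries may miss that of $A$ altogether. The purpose of this note is to improve the theorem in both respects. For $A$ of finite measure and finite perimeter, and for $\eps>0$, we prove the following.
\begin{itemize}
\item[(I)] In \emph{every} metric measure space there is a closed set $F$ with
\[
\mm(A\Delta F)+|\Per(A)-\Per(F)|\le\eps,\qquad \cS_-(F)=\cM_-(F)=\cM_-(X\setminus F)=\Per(F).
\]
\item[(II)] In $\RCD(K,\infty)$ spaces and in sub-Finsler Carnot groups one can require
\[
\|\chi_A-\chi_F\|_{BV}\le\eps .
\]
\item[(III)] In $\RCD(K,N)$ spaces with $N<\infty$ and in sub-Finsler Carnot groups one can require, in addition, $\cS_+(F)=\cM_+(F)=\cM_+(X\setminus F)=\Per(F)$.
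\end{itemize}
These are Theorem~\ref{thm:general} and Corollary~\ref{cor:final}. Statement (I) contains the relaxation theorem of \cite{ADG}. It is optimal at that level of generality: on a suitably weighted real line neither the $BV$ norm nor the upper content can be used (Remark~\ref{rem:example}). On the way to (III) we find a density condition which forces the Minkowski content of a given set to exist and to equal its perimeter (Theorem~\ref{thm:criterion}). In $\RCD(K,N)$ spaces and Carnot groups this answers the question with which \cite{ADG} ends.

The closest earlier results are the following. The equality $\cM_-=\Per$ for almost all superlevel sets of Lipschitz functions is proved in \cite[Proposition~4.2]{ADG}, under a regularity assumption on the space that (I) does not need. Approximation of sets in the $BV$ norm is due to Quentin de Gromard \cite{QG} in $\R^n$, where the approximating boundaries are $C^1$. In doubling spaces with a Poincar\'e inequality it is due to Lahti \cite{La}, whose sets have topological and essential boundaries agreeing up to a null set of codimension one. For sets of finite measure in the whole space, Proposition~\ref{prop:ekeland} makes the two boundaries agree exactly, with uniform density bounds. The Euclidean model for our density condition is \cite[Theorem~2.104]{AFP}, see also \cite{ACV}. Smooth sets in Carnot--Carath\'eodory spaces are treated in \cite{MSC}, and neighbourhoods of minimal boundaries in $\RCD$ spaces in \cite{MS}.

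The Euclidean arguments rest on rectifiability. In general Carnot groups the rectifiability of boundaries is, to our knowledge, still open (see \cite{AKL,DLMV}), and it is not available in $\RCD(K,\infty)$ spaces either. We replace it by a weaker property, introduced in Section~\ref{sec:BV}. In Section~\ref{sec:validity} we verify this property by means of the Bakry--Ledoux inequality in one case, and of a Lie-algebraic idea of Ambrosio, Kleiner and Le Donne in the other. Some questions are collected at the end.

\section{Basic setting and preliminaries}

As in \cite{ADG}, $(X,\sfd)$ is any metric space and $\mm$ is a Borel measure, finite on bounded sets. Balls are open, $A^c:=X\setminus A$, and $A^r:=\{\sfd_A<r\}$, where $\sfd_A$ is the distance from $A$ and $\sfd_\emptyset\equiv\infty$. Thus $x\in\partial^rA$ exactly when $B_r(x)$ meets both $A$ and $A^c$, and
\begin{equation}\label{eq:split}
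\mm(\partial^rA)=\mm(A^r\setminus A)+\mm((A^c)^r\setminus A^c).
\end{equation}
With $\lip(f)(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, equal to $0$ at isolated points, we set for Borel $f$ and $A$
\[
\Var(f):=\inf\Big\{\liminf_{h}\int_X\lip(f_h)\,d\mm:\ f_h\in{\rm Lip}(X),\ \|f_h-f\|_1\to0\Big\},\qquad \Per(A):=\Var(\chi_A).
\]
We do not require $f\in L^1$, so $\Per(A)=\Per(A^c)$ for every $A$. The functional $\Var$ is subadditive and lower semicontinuous when $\|f_h-f\|_1\to0$. In the definition of $\Per(A)$ one may take $0\le f_h\le1$, and $f_h$ with bounded support if $\mm(A)<\infty$ \cite[Remark~3.4]{ADG}. We shall use the coarea formula (\cite{Mi}, \cite[(4.1)]{ADG})
\begin{equation}\label{eq:coarea}
\Var(f)=\int_0^\infty\Per(\{f\ge t\})\,dt,\qquad 0\le f\in L^1(X,\mm).
\end{equation}

Let $\cP$ be the class of Borel sets with finite measure and finite perimeter. On $\cP$ we consider
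\[
\D_0(A,F):=\mm(A\Delta F)+|\Per(A)-\Per(F)|,\qquad
\D_1(A,F):=\mm(A\Delta F)+\Var(\chi_A-\chi_F).
\]
Then $\D_0\le\D_1$, and $\D_1$ is the distance given by the $BV$ norm.

For $s>0$ let $\theta_s$ equal $1$ on $[0,s/3]$, vanish on $[2s/3,\infty]$ and be affine in between. The cutoff $\theta_{E,s}:=\theta_s\circ\sfd_E$ satisfies
\begin{equation}\label{eq:cutoff}
\chi_E\le\theta_{E,s}\le\chi_{E^s},\qquad \lip(\theta_{E,s})\le\frac3s\chi_{E^s\setminus E}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $A,F$ be Borel sets.
\begin{itemize}
\item[(a)] $\Per(A)\le\cM_-(A)$ and $\Per(A)\le\cS_-(A)$. If $\cS_-(A)=\Per(A)<\infty$, then $\cM_-(A)=\cM_-(A^c)=\Per(A)$. The same implication holds with upper contents.
\item[(b)] If $A\Delta F\subset\partial^sA$, then $\partial^rF\subset\partial^{r+s}A$ for all $r>0$.
\item[(c)] If $\cS_-(A)<\infty$, then $\mm(\overline A\setminus A)=0$ and $\cS_-(\overline A)\le\cS_-(A)$.
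\end{itemize}
\end{lemma}
\begin{proof}
The first inequality in (a) is from \cite{ADG}. Let $\theta$ be $1$ on $[0,\tau]$, $0$ on $[1-\tau,\infty]$ and affine in between. Then $f_r=\theta(\sfd_A/r)$ satisfies $|f_r-\chi_A|\le\chi_{A^r\setminus A}$ and $(1-2\tau)r\,\lip(f_r)\le\chi_{A^r\setminus A}$. It suffices to let $r\downarrow0$ and then $\tau\downarrow0$. The rest of (a) follows by applying this inequality to $A$ and $A^c$ in \eqref{eq:split}.

The hypothesis of (b) means that $F\subset A^s$ and $F^c\subset(A^c)^s$, so the triangle inequality applies. For (c), note that $\partial A\subset\partial^rA$ and $\partial^r\overline A\subset\partial^rA$.
\end{proof}

\begin{lemma}\label{lem:cut}
For every Borel set $A$ and every Lipschitz $g:X\to[0,1]$,
\[
\Var(g\chi_A)+\Var((1-g)\chi_A)\le\Per(A)+2\int_A\lip(g)\,d\mm .
\]
\end{lemma}
\begin{proof}
Assume $\Per(A)<\infty$ and let $f_h:X\to[0,1]$ be an optimal sequence. We have
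\[
\lip(gf_h)+\lip((1-g)f_h)\le\lip(f_h)+2f_h\,\lip(g).
\]
Integrate and let $h\to\infty$, using that $\lip(g)$ is bounded.
\end{proof}

\section{Approximation by sets with content equal to perimeter}

The content is not continuous under convergence in measure. However, the volume of $\partial^rF$ at one fixed scale $r$ remains under control if $F$ is modified only inside a much thinner layer. This allows us to turn approximate equality into equality.

\begin{lemma}\label{lem:iteration}
Let $\D$ be $\D_0$ or $\D_1$. Assume that for all $A\in\cP$ and $\eta>0$ there are $F\in\cP$ and $r\in(0,\eta)$ with
\begin{equation}\label{eq:step}
\D(A,F)\le\eta,\qquad A\Delta F\subset\partial^\eta A,\qquad \mm(\partial^rF)\le2r(\Per(A)+\eta).
\end{equation}
Then the closed sets $F\in\cP$ with $\cS_-(F)=\Per(F)$ are $\D$-dense in $\cP$.
\end{lemma}
\begin{proof}
Fix $A_0\in\cP$ and $\eta_0>0$. Given $A_k$ and $\eta_k$, let $A_{k+1}$ and $r_k$ be provided by \eqref{eq:step}. By lower semicontinuity we can choose $0<\eta_{k+1}\le\min\{\eta_k/2,\,r_k/(2k+4)\}$ so small that
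\begin{equation}\label{eq:lsc}
\mm(G\Delta A_{k+1})\le2\eta_{k+1}\quad\Longrightarrow\quad\Per(G)\ge\Per(A_{k+1})-\eta_k .
\end{equation}
Let $F:=\bigcap_k\bigcup_{j\ge k}A_j$. Then $\mm(A_k\Delta F)\le2\eta_k$. The sequence $\Per(A_k)$ is Cauchy, with limit $P$ say. Lower semicontinuity gives $\Per(F)\le P$, and \eqref{eq:lsc} gives $\Per(F)\ge P$. Hence $\D(A_0,F)\le2\eta_0$; for $\D_1$ we use here the lower semicontinuity of $\Var$.

By Lemma~\ref{lem:basic}(b) and induction, $A_k\Delta A_j\subset\partial^{\eta_k+\dots+\eta_{j-1}}A_k$ for $j>k$. Therefore $A_k\Delta F\subset\partial^{2\eta_k}A_k$. With $\rho_k:=r_k-2\eta_{k+1}$, the same lemma yields
\[
\mm(\partial^{\rho_k}F)\le\mm(\partial^{r_k}A_{k+1})\le2r_k(\Per(A_k)+\eta_k).
\]
Since $r_k\to0$ and $\rho_k/r_k\to1$, we get $\cS_-(F)\le P=\Per(F)$. By parts (a) and (c) of Lemma~\ref{lem:basic}, the set $\overline F$ has the required properties.
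\end{proof}

\begin{theorem}\label{thm:general}
In any metric measure space, for every $A\in\cP$ and $\eps>0$ there is a closed set $F\in\cP$ with $\D_0(A,F)\le\eps$ and
\[
\cS_-(F)=\cM_-(F)=\cM_-(F^c)=\Per(F).
\]
\end{theorem}
\begin{proof}
Fix $A\in\cP$ and $\eta>0$. We have to verify \eqref{eq:step} for $\D_0$.

\smallskip\noindent{\bf Claim 1.} \emph{There are Lipschitz $g_h:X\to[0,1]$, equal to $\chi_A$ outside $\partial^\eta A$, such that $\|g_h-\chi_A\|_1\to0$, $\int\lip(g_h)\,d\mm\to\Per(A)$ and $\mm(\{g_h>0\}^{\eta/3})<\infty$.}

Let $f_h:X\to[0,1]$ be an optimal sequence with bounded supports. Put $\phi:=\theta_{A,\eta}$ and $\psi:=1-\theta_{A^c,\eta}$, so that $\psi\le\chi_A\le\phi$, and let $g_h:=\phi f_h+\psi(1-f_h)$. Then $g_h=\chi_A$ outside $\partial^\eta A$ and $|g_h-\chi_A|\le|f_h-\chi_A|$. By \eqref{eq:cutoff},
\[
\lip(g_h)\le\lip(f_h)+f_h\,\lip(\phi)+(1-f_h)\,\lip(\psi)\le\lip(f_h)+\frac3\eta|f_h-\chi_A| .
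\]
The last assertion holds because $\{\psi>0\}^{\eta/3}\subset A$.

\smallskip\noindent{\bf Claim 2.} $\int_0^1\cS_-(\{g_h>t\})\,dt\le\int\lip(g_h)\,d\mm$.

This is a two-sided form of \cite[Lemma~3.2]{ADG}; compare \cite{BH,KL}. Fubini's theorem gives
\[
\int_0^1\frac{\mm(\partial^r\{g_h>t\})}{2r}\,dt=\int_X\frac{\sup_{B_r(x)}g_h-\inf_{B_r(x)}g_h}{2r}\,d\mm(x).
\]
For $r\le\eta/3$ the integrand on the right is bounded by ${\rm Lip}(g_h)\chi_{\{g_h>0\}^{\eta/3}}$, and its upper limit as $r\downarrow0$ is at most $\lip(g_h)$. The claim follows from Fatou's lemma, used on both sides.

\smallskip
Now fix $\tau\in(0,1/2)$ with $\Per(A)/(1-2\tau)<\Per(A)+\eta/2$. By Claim 2 there are $t_h\in(\tau,1-\tau)$ such that $F_h:=\{g_h>t_h\}$ satisfies $(1-2\tau)\cS_-(F_h)\le\int\lip(g_h)\,d\mm$. We have $A\Delta F_h\subset\partial^\eta A$ and $\mm(A\Delta F_h)\to0$. For $h$ large,
\[
\Per(A)-\eta/2\le\Per(F_h)\le\cS_-(F_h)<\Per(A)+\eta/2 .
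\]
Thus \eqref{eq:step} holds for $F_h$ and a suitable $r$, and we conclude by Lemmas~\ref{lem:iteration} and~\ref{lem:basic}(a).
\end{proof}

\begin{remark}[Optimality]\label{rem:example}
In Theorem~\ref{thm:general} one can replace neither $\cM_-$ by $\cM_+$ nor $\D_0$ by $\D_1$. As in \cite{HKLL}, the example is a weighted line. Let $\ell_0=1$, $\ell_k=10^{-k}\ell_{k-1}$, and for $k\ge1$
\[
G_k:=\ell_{k-1}\mathbb Z+[0,\ell_k],\qquad H_k:=\ell_{k-1}\mathbb Z+[-\ell_k,2\ell_k],\qquad T_k:=\bigcup_{j>k}H_j .
\]
The set $T_k$ covers less than half of any interval of length $\ell_k$. On $X=\R$ let $\mm=\omega\,dx$, where $\omega=1+1/k$ on the pairwise disjoint sets $G_k\setminus T_k$ and $\omega=2$ elsewhere.

Then $\omega>1$ everywhere, while its essential infimum on every interval is $1$. Consequently every $F\in\cP$ is, up to a null set, a finite union of separated bounded intervals, and $\Per(F)$ is the number $n$ of their endpoints. Indeed, $\Var$ dominates the Euclidean variation, and each jump can be interpolated on a nearby interval where the mean of $\omega$ is close to $1$.

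We claim that $\limsup_{r\downarrow0}\frac1r\int_x^{x+r}\omega>1$ at \emph{every} $x$. Suppose first that $[x,x+\ell_k]$ meets $G_k$ for infinitely many $k$. For these $k$, the interval $[x,x+3\ell_k]$ contains an interval of length $\ell_k$ in $H_k\setminus G_k$, on which $\omega=2$ outside $T_k$. The mean of $\omega$ on $[x,x+3\ell_k]$ is then at least $7/6$. Otherwise there is $k_0\ge1$ such that $[x,x+\ell_k]\cap G_k=\emptyset$ for all $k>k_0$. For such $k$ we have $\omega\ge1+1/k_0$ on $[x,x+\ell_k]\setminus T_k$, so the mean on $[x,x+\ell_k]$ is at least $1+1/(2k_0)$. This proves the claim, and left means behave in the same way.

It follows that $\cM_+(F)>n=\Per(F)$ for every $F\in\cP$ of positive measure. Next let $A=[a,b]$, where $a<b$ are Lebesgue points of $\omega$. If $\D_1(A,F)<2$, then $F=A$ a.e., and so $\cM_-(F)\ge\omega(a)+\omega(b)>2=\Per(F)$.\fr
\end{remark}

\section{Approximation in the $BV$ norm}\label{sec:BV}

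In view of Remark~\ref{rem:example}, some hypothesis is needed to go further. The following one involves volumes only.

\begin{definition}\label{def:R}
A set $A\in\cP$ is \emph{resolvable} if there are Borel sets $E_r$, $r>0$, such that as $r\downarrow0$
\begin{equation}\label{eq:R}
\mm(A\Delta E_r)=o(r),\qquad \mm(\partial^rE_r)\le2r\,\Per(A)+o(r).
\end{equation}
The space has \emph{property (R)} if every $A\in\cP$ is resolvable.
\end{definition}

By a diagonal argument it is enough to find, for each small $\tau>0$, sets $E_r$ with
\begin{equation}\label{eq:Rtau}
\limsup_{r\downarrow0}\frac{\mm(A\Delta E_r)}r\le C\tau,\qquad
\limsup_{r\downarrow0}\frac{\mm(\partial^rE_r)}{2r}\le\Per(A)+C\tau,
\end{equation}
where $C$ does not depend on $\tau$.

The next lemma converts a volume error $o(r)$ into an error $o(1)$ in the $BV$ norm.

\begin{lemma}\label{lem:surgery}
If $A\in\cP$ is resolvable, there are $F_r\in\cP$, defined for small $r>0$, with
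\[
\lim_{r\downarrow0}\D_1(A,F_r)=0,\qquad A\Delta F_r\subset\partial^{2r}A,\qquad
\limsup_{r\downarrow0}\frac{\mm(\partial^rF_r)}{2r}\le\Per(A).
\]
\end{lemma}
\begin{proof}
Write $E=E_r$. We may assume that $A\Delta E\subset\partial^rA$. Indeed, let $E'$ agree with $E$ in $\partial^rA$ and with $A$ elsewhere. If $B_r(x)\subset E$ and $x\in A$, then each point of $B_r(x)$ lies in $A\cap E$ or in $\partial^rA\cap E$, so $B_r(x)\subset E'$. The same holds for the complements. Hence $\partial^rE'\subset\partial^rE\cup(A\Delta E)$, and \eqref{eq:R} holds for $E'$.

Fix $\tau\in(0,1/2)$, and put $s:=\tau r$ and $g:=1-\theta_{E,s}$. By \eqref{eq:cutoff} and \eqref{eq:R}, as $r\downarrow0$,
\[
\|g\chi_A\|_1\le\mm(A\setminus E)\to0,\qquad \int_A\lip(g)\,d\mm\le\frac{3\,\mm(A\setminus E)}{\tau r}\to0 .
\]
Lower semicontinuity gives $\liminf_r\Var((1-g)\chi_A)\ge\Per(A)$. Lemma~\ref{lem:cut} then forces $\Var(g\chi_A)\to0$. By \eqref{eq:coarea} there is $t\in(0,1)$, depending on $r$, such that $N:=A\cap\{g\ge t\}$ satisfies
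\[
A\setminus E^s\subset N\subset A\setminus E,\qquad \Per(N)\le\Var(g\chi_A)\to0 .
\]
The same argument for $A^c$ and $E^c$ gives $N'$ with $A^c\setminus(E^c)^s\subset N'\subset E\setminus A$ and $\Per(N')\to0$.

Let $F:=(A\setminus N)\cup N'$. Since $\chi_F-\chi_A=\chi_{N'}-\chi_N$, we have $\D_1(A,F)\to0$. Moreover $A\Delta F\subset A\Delta E\subset\partial^rA$ and $E\Delta F\subset\partial^sE$. With $\rho:=(1-\tau)r\ge r/2$, Lemma~\ref{lem:basic}(b) yields
\[
\mm(\partial^\rho F)\le\mm(\partial^rE)\le\frac{2\rho}{1-\tau}\big(\Per(A)+o(1)\big).
\]
Index these sets by $\rho$, and let $\tau\downarrow0$ by a diagonal argument.
\end{proof}

\begin{theorem}\label{thm:BV}
If the space has property (R), then Theorem~\ref{thm:general} holds with $\D_1$ in place of $\D_0$.
\end{theorem}
\begin{proof}
For $r$ small, the set $F_r$ of Lemma~\ref{lem:surgery} satisfies \eqref{eq:step} with $\D=\D_1$. Apply Lemmas~\ref{lem:iteration} and~\ref{lem:basic}(a).
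\end{proof}

\section{Existence of the Minkowski content}

In this section $X$ is a \emph{PI space}. By this we mean that it is complete, that $\mm$ has full support, and that for some $C,\lambda\ge1$, all $x$, all $r\le1$ and all locally Lipschitz $f$,
\[
\mm(B_{2r}(x))\le C\,\mm(B_r(x)),\qquad \int_{B_r(x)}|f-f_{B_r(x)}|\,d\mm\le Cr\int_{B_{\lambda r}(x)}\lip(f)\,d\mm ,
\]
where $f_B$ is the mean of $f$ on $B$.

For $A\in\cP$, let $\Per(A,\cdot)$ be the perimeter measure \cite{Mi,AD}. It is a finite Borel measure, whose value on an open set $U$ is obtained by relaxing $\int_U\lip(f)\,d\mm$ over locally Lipschitz functions on $U$. Two facts follow directly from this definition. First, $\Per(A,U)\le\Var(f)$ whenever $f-\chi_A$ is constant on the open set $U$. Second, for $r\le1$,
\begin{equation}\label{eq:reliso}
\min\{\mm(B_r(x)\cap A),\mm(B_r(x)\setminus A)\}\le Cr\,\Per(A,B_{\lambda r}(x)).
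\end{equation}

\begin{theorem}\label{thm:criterion}
Let $X$ be a PI length space and let $A\in\cP$ be resolvable. Assume that for some $r_0>0$ and some finite measure $\sigma\ll\Per(A,\cdot)$,
\begin{equation}\label{eq:sigma}
\sigma(B_r(y))\ge\frac{\mm(B_r(y))}r\qquad\forall y\in\partial A,\ r\in(0,r_0).
\end{equation}
Then $\cS_\pm(A)=\cM_\pm(A)=\cM_\pm(A^c)=\Per(A)$.
\end{theorem}
\begin{proof}
Let $F_r$ be as in Lemma~\ref{lem:surgery} and put $W_r:=X\setminus\partial F_r$. The function $\chi_{F_r}$ is constant on the interior and on the exterior of $F_r$. Hence $\Per(A,W_r)\le2\Var(\chi_A-\chi_{F_r})\to0$, and therefore $\sigma(W_r)\to0$.

Fix $\tau\in(0,1)$. For small $r$ let $Z_r:=\partial^{(1-\tau)r}A\setminus\partial^rF_r$. If $x\in Z_r$, then $B_r(x)\subset W_r$. Since balls are connected, there is $y\in\partial A\cap B_{(1-\tau)r}(x)$. By \eqref{eq:sigma} and the doubling property,
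\[
\sigma(B_r(x))\ge\sigma(B_{\tau r}(y))\ge c_\tau\,\frac{\mm(B_{2r}(x))}r ,
\]
with $c_\tau>0$ independent of $x$ and $r$. Take a maximal $2r$-separated set $\{x_i\}\subset Z_r$. The balls $B_r(x_i)$ are disjoint and the balls $B_{2r}(x_i)$ cover $Z_r$, so
\[
\mm(Z_r)\le r\,\sigma(W_r)/c_\tau=o(r).
\]
Thus $\mm(\partial^{(1-\tau)r}A)\le\mm(\partial^rF_r)+o(r)$, which gives $(1-\tau)\cS_+(A)\le\Per(A)$. Let $\tau\downarrow0$ and use Lemma~\ref{lem:basic}(a).
\end{proof}

The absolute continuity of $\sigma$ cannot be omitted, as a planar disc with a segment attached shows.

We now prove that sets satisfying \eqref{eq:sigma} are dense. Penalized perimeter minimization is used to regularize sets in \cite{KLR}, and density bounds for quasiminimizers are proved in \cite{KKLS} by De Giorgi's method. To remain close to $A$ in the $BV$ norm, we replace minimization by Ekeland's principle for $\D_1$.

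\begin{proposition}\label{prop:ekeland}
Let $X$ be a PI space. There is $\gamma>0$, depending only on $C$ and $\lambda$, with the following property. For all $A\in\cP$ and $\eps>0$ there are a closed set $F\in\cP$ and $R_1>0$ such that $\D_1(A,F)\le\eps$ and
\begin{equation}\label{eq:density}
\min\{\mm(B_R(x)\cap F),\mm(B_R(x)\setminus F)\}\ge\gamma\,\mm(B_R(x))\qquad\forall x\in\partial F,\ R\le R_1 .
\end{equation}
\end{proposition}
\begin{proof}
Modulo null sets, $(\cP,\D_1)$ is a complete metric space, because $\Var$ is lower semicontinuous. For the same reason there is $\Lambda\ge0$ such that the $\D_1$-continuous functional
\[
J(G):=\Per(G)+\Lambda\,\mm(A\Delta G)
\]
satisfies $J(A)\le\inf J+\eps/2$. Ekeland's principle \cite{Ek} gives $F\in\cP$ with $\D_1(A,F)\le\eps$ and $J(F)\le J(G)+\frac12\D_1(F,G)$ for all $G\in\cP$. In particular,
\begin{equation}\label{eq:quasimin}
\Per(F)\le\Per(G)+\tfrac12\Var(\chi_F-\chi_G)+(\Lambda+1)\,\mm(F\Delta G).
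\end{equation}

Fix $x$ in the support of $\chi_F\mm$. Put $N_\rho:=F\cap B_\rho(x)$ and $v(\rho):=\mm(N_\rho)>0$. At a point $\rho$ where $v$ is differentiable, apply Lemma~\ref{lem:cut} with $g=\min\{1,(\rho+h-\sfd(x,\cdot))^+/h\}$ and let $h\downarrow0$. This gives
\[
\Per(N_\rho)+\Per(F\setminus N_\rho)\le\Per(F)+2v'(\rho).
\]
Combining it with \eqref{eq:quasimin} for $G=F\setminus N_\rho$, we obtain
\begin{equation}\label{eq:ode}
\Per(N_\rho)\le4v'(\rho)+2(\Lambda+1)v(\rho)\qquad\text{for a.e. }\rho>0 .
\end{equation}

Let $R$ be small and $V:=\mm(B_R(x))$. By doubling there are $\alpha,c\in(0,1)$ such that $\mm(B_{tR}(y))\ge ct^{1/\alpha}V$ for $y\in B_R(x)$ and $t\le1$. Suppose that $v(R)\le cV/2$. For $\rho<R$ set $t:=(2v(\rho)/(cV))^\alpha\le1$. Then $N_\rho$ fills at most half of each ball $B_{tR}(y)$ with $y\in B_R(x)$. Cover $B_R(x)$ by such balls, with bounded overlap of their $\lambda$-dilates, and sum \eqref{eq:reliso}. We find
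\[
v(\rho)^{1-\alpha}V^\alpha\le C_1R\,\Per(N_\rho),
\]
where $C_1$ depends only on $C$ and $\lambda$. Assume also that $4C_1(\Lambda+1)R\le1$. Since $v\le v^{1-\alpha}V^\alpha$, the last term of \eqref{eq:ode} can be absorbed, and $(v^\alpha)'\ge\alpha V^\alpha/(8C_1R)$ a.e.\ in $(0,R)$. As $v$ is nondecreasing, integration gives $v(R)^\alpha\ge\alpha V^\alpha/(8C_1)$. So in all cases
\[
v(R)\ge\gamma V,\qquad \gamma:=\min\{c/2,(\alpha/(8C_1))^{1/\alpha}\}.
\]

Inequality \eqref{eq:quasimin} is unchanged when $F$ and $G$ are replaced by their complements. Hence the same bound holds for $F^c$ at the points of the support of $\chi_{F^c}\mm$. By Lebesgue's differentiation theorem, the support of $\chi_F\mm$ differs from $F$ by a null set, and we take it as the representative of $F$. Every point of $\partial F$ then lies in both supports, and \eqref{eq:density} follows.
\end{proof}

\begin{theorem}\label{thm:full}
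Let $X$ be a PI length space with property (R). For all $A\in\cP$ and $\eps>0$ there is a closed set $F\in\cP$ which satisfies $\D_1(A,F)\le\eps$, the bounds \eqref{eq:density}, and
\[
\cS_\pm(F)=\cM_\pm(F)=\cM_\pm(F^c)=\Per(F).
\]
\end{theorem}
\begin{proof}
Take $F$ from Proposition~\ref{prop:ekeland}. By \eqref{eq:density}, \eqref{eq:reliso} and doubling, $F$ satisfies \eqref{eq:sigma} with $\sigma$ a multiple of $\Per(F,\cdot)$. Apply Theorem~\ref{thm:criterion}.
\end{proof}

\section{Spaces with property (R)}\label{sec:validity}

We begin with $\RCD(K,\infty)$ spaces, $K\in\R$, with $\mm$ of full support and possibly infinite. Let $H_t$ be the heat semigroup and $|Df|$ the minimal weak upper gradient. Let $\Phi$ be the standard Gaussian distribution function, $\varphi:=\Phi'$ and $I:=\varphi\circ\Phi^{-1}$. Then $I''=-1/I\le-2$ and $I(0)=I(1)=0$, so $I(u)\ge u(1-u)$. Put $\kappa_t:=((e^{2Kt}-1)/K)^{1/2}$, and $\kappa_t:=\sqrt{2t}$ if $K=0$.

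We use the following known facts (see \cite{AGS} and the summary in \cite[\S2]{DM}). The semigroup $H_t$ is symmetric, Markovian and mass preserving, it is strongly continuous on $L^1$ and $L^2$, and it maps $L^2\cap L^\infty$ into $W^{1,2}\cap{\rm Lip}(X)$. A function $f\in W^{1,2}$ with $|Df|\le L$ has an $L$-Lipschitz representative. Finally, $\mm$-a.e.,
\begin{align}
|DH_tf|&\le e^{-Kt}H_t|Df| &&\text{for } f\in W^{1,2},\label{eq:BE}\\
|DH_tf|&\le I(H_tf)/\kappa_t &&\text{for } f\in L^2,\ 0\le f\le1.\label{eq:BL}
\end{align}
Inequality \eqref{eq:BE} is due to Savar\'e \cite[Corollary~3.5]{Sa}. Inequality \eqref{eq:BL} is due to Bakry and Ledoux \cite{BL} in the smooth case, and to De Ponti and Mondino \cite[Proposition~3.1]{DM} in this setting. The idea of reading the perimeter off the heat flow goes back to Ledoux \cite{Le}, and Claim~1 below is an integrated form of the local Bobkov inequality of \cite{BL}.

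\begin{proposition}\label{prop:RCD}
Every $\RCD(K,\infty)$ space has property (R).
\end{proposition}
\begin{proof}
Let $A\in\cP$ and $P:=\Per(A)$. Put $u_t:=H_t\chi_A$ and $w_t:=\Phi^{-1}(u_t)$, a continuous function with values in $[-\infty,\infty]$. By \eqref{eq:BL} and the chain rule, every truncation of $w_t$ is $1/\kappa_t$-Lipschitz.

\smallskip\noindent{\bf Claim 1.} $\int I(u_t)\,d\mm\le(P+o(1))\kappa_t$ \emph{as} $t\downarrow0$.

Let $f_h:X\to[0,1]$ be an optimal sequence for $\Per(A)$ with bounded supports. Then $H_sf_h\to u_s$ in $W^{1,2}$, so \eqref{eq:BE} and Fatou's lemma give $\int|Du_s|\,d\mm\le e^{-Ks}P$.

Define $\Psi_n\in C^2([0,1])$ by $\Psi_n''=-\min\{n,1/I\}$ and $\Psi_n(0)=\Psi_n(1)=0$, so that $\Psi_n\uparrow I$. The linear term $\Psi_n'(0)u_s$ has constant integral. Differentiating the remainder and using \eqref{eq:BL}, we get
\[
\frac d{ds}\int\Psi_n(u_s)\,d\mm=-\int\Psi_n''(u_s)|Du_s|^2\,d\mm\le\frac1{\kappa_s}\int|Du_s|\,d\mm\le\frac{e^{-Ks}}{\kappa_s}P .
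\]
Integrate over $(0,t)$, recalling that $\Psi_n(\chi_A)=0$, and let $n\to\infty$. The claim follows because $\int_0^te^{-Ks}\kappa_s^{-1}ds\sim\sqrt{2t}\sim\kappa_t$.

\smallskip\noindent{\bf Claim 2.} \emph{For all real $a<b$, $\ \mm(\{a\le w_t\le b\})/\kappa_t\to(b-a)P$ as $t\downarrow0$.}

Define measures on $\R$ by $\beta_t(S):=\mm(\{w_t\in S\})/\kappa_t$. The function
\[
g_t:=\min\{1,(w_t-a)^+/(b-a)\}
\]
is the composition of $u_t$ with a Lipschitz map fixing $0$ and $1$. Hence $g_t\to\chi_A$ in $L^1$. Its slope is at most $1/((b-a)\kappa_t)$ and vanishes outside $\{a\le w_t\le b\}$. The definition of perimeter gives
\[
\liminf_{t\downarrow0}\beta_t([a,b])\ge(b-a)P .
\]
On the other hand, Claim 1 says that $\limsup_t\int\varphi\,d\beta_t\le P$. So the $\beta_t$ are locally bounded, and every vague limit point $\beta$ satisfies $\beta\ge P\,dx$ and $\int\varphi\,d\beta\le P$. As $\varphi$ is a positive probability density, $\beta=P\,dx$. This proves the claim.

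\smallskip
Fix $\tau>0$. For small $r$ choose $t$ with $\kappa_t=\tau r$, and set $E_r:=\{w_t>0\}=\{u_t>1/2\}$. The Lipschitz bound gives $\partial^rE_r\subset\{|w_t|\le1/\tau\}$. By Claim 2, $\mm(\partial^rE_r)\le2r(P+o(1))$. By symmetry, conservation of mass and Claim 1,
\[
\mm(A\Delta E_r)\le2\|u_t-\chi_A\|_1=4\int u_{t/2}(1-u_{t/2})\,d\mm\le4\int I(u_{t/2})\,d\mm\le4\tau r(P+o(1)).
\]
This proves \eqref{eq:Rtau}.
\end{proof}

Now let $\G$ be a Carnot group, with Lie algebra $\mathfrak g=V_1\oplus\dots\oplus V_s$, identity $e$, dilations $\delta_r$ and Haar measure $\mm$, which is bi-invariant. Let $\sfd$ be the left-invariant Carnot--Carath\'eodory distance induced by any norm $\|\cdot\|$ on $V_1$. The projection $\pi:\G\to V_1$ is a homomorphism with $\|\pi(g)\|\le\sfd(e,g)$. By \cite[Lemma~1.40]{FS} there is $C$ such that every $g$ can be written as
\begin{equation}\label{eq:FS}
g=\exp Y_1\cdots\exp Y_n,\qquad Y_i\in V_1,\qquad \sum_i\|Y_i\|\le C\,\sfd(e,g).
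\end{equation}
We write $t^-:=\max\{-t,0\}$.

The next proof adapts the way in which Ambrosio, Kleiner and Le Donne \cite{AKL} produce new invariant directions by conjugation. They apply it to iterated blow-ups at a point. We shall apply it to limits of difference quotients, which gives information at all small scales.

\begin{lemma}\label{lem:algebra}
Let $\nu\in V_1^*\setminus\{0\}$ and $L(g):=\langle\nu,\pi(g)\rangle$. Let $p:\G\to[0,\infty)$ be continuous and satisfy, for all $g,h\in\G$ and $Y\in V_1$,
\begin{equation}\label{eq:p}
p(gh)\le p(g)+p(h),\qquad p(g^{-1})=p(g)+L(g),\qquad p(\exp Y)\le\langle\nu,Y\rangle^- .
\end{equation}
Then $p=L^-$.
\end{lemma}
\begin{proof}
The identity in \eqref{eq:p} gives $p\ge L^-$. Regard $L$ also as a linear form on $\mathfrak g$ vanishing on $[\mathfrak g,\mathfrak g]$. The set $S:=\{p=0\}$ is a closed semigroup, and $S\cap\{L=0\}$ is a closed subgroup; call $\mathfrak n$ its Lie algebra. By the Lie--Trotter formula,
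\[
\mathfrak w:=\{Z\in\mathfrak g:\ \exp(tZ)\in S\ \ \forall t\ge0\}
\]
is a closed convex cone, and $\mathfrak w\cap\ker L=\mathfrak n$. Pick $Z_0\in V_1$ with $L(Z_0)=1$. Then $Z_0\in\mathfrak w$ and $V_1\cap\ker L\subset\mathfrak n$.

Let $Y\in\mathfrak n$ and $Z_j:={\rm ad}_Y^jZ_0$. Conjugation by $\exp(tY)$ preserves $S$, so the finite sum $\sum_jt^jZ_j/j!$ lies in $\mathfrak w$ for every $t$. Suppose that $Z_1\notin\mathfrak n$, and let $k\ge1$ be the largest index with $Z_k\notin\mathfrak n$. Since $\mathfrak w+\mathfrak n\subset\mathfrak w$, we may drop the terms with $j>k$. Dividing by $t^k$ and letting $t\to\infty$, we obtain $Z_k\in\mathfrak w$. But $L(Z_k)=0$, so $Z_k\in\mathfrak n$, a contradiction.

Therefore $[\mathfrak n,Z_0]\subset\mathfrak n$, and $\mathfrak n\oplus\R Z_0$ is a subalgebra containing $V_1$. It must be $\mathfrak g$, whence $\mathfrak n=\ker L$ and $p=0$ on $\{L=0\}$. Writing $g=h\exp(L(g)Z_0)$ with $L(h)=0$, we conclude that $p(g)\le L(g)^-$.
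\end{proof}

Fix $A\in\cP$ and write $\chi:=\chi_A$. The dual norm of the horizontal differential of a Lipschitz function is a.e.\ bounded by its slope. Hence the distributional derivatives of $\chi$ along left-invariant horizontal fields have the form
\[
Y\chi=\langle\nu,Y\rangle\mu\quad(Y\in V_1),\qquad \|\nu\|_*=1\ \ \mu\text{-a.e.},\qquad \mu(\G)\le\Per(A).
\]
Put $L_x(g):=\langle\nu(x),\pi(g)\rangle$, and for $a,b\in\G$ consider the measures
\[
m_r(a,b):=\frac1r\big(\chi(x\,\delta_ra)-\chi(x\,\delta_rb)\big)^+\,d\mm(x).
\]

\begin{lemma}\label{lem:quotients}
There is $C$ with $m_r(a,b)(\G)\le C\,\sfd(a,b)\,\mu(\G)$ for all $a,b,r$. As $r\downarrow0$,
\[
m_r(a,b)\to\big(L_x(a)-L_x(b)\big)^+\,d\mu(x)
\]
narrowly, that is, against bounded continuous functions.
\end{lemma}
\begin{proof}
Clearly $m_r(a,c)\le m_r(a,b)+m_r(b,c)$. Moreover $m_r(a,b)$ is the image of $m_r(e,a^{-1}b)$ under a right translation which moves each point by $r\,\sfd(e,a)$, so these two families have the same narrow limits. For $Y\in V_1$, with $R_g(x):=xg$,
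\begin{equation}\label{eq:horizontal}
\frac{\chi(x\exp(rY))-\chi(x)}r\,d\mm(x)=\frac1r\int_0^r(R_{\exp(-tY)})_\#\big(\langle\nu,Y\rangle\mu\big)\,dt .
\end{equation}
Telescoping along \eqref{eq:FS}, we deduce the mass bound. We also deduce that $m_r(e,g)$ is tight as $r\downarrow0$, that its limit points are at most $C\,\sfd(e,g)\mu$, and that
\begin{equation}\label{eq:signed}
m_r(g,e)-m_r(e,g)\to L_x(g)\,d\mu(x).
\end{equation}

Let $\Gamma$ be the countable dense subgroup generated by $\exp V'$, where $V'$ is countable and dense in $V_1$. Any sequence $r_k\downarrow0$ has a subsequence along which
\[
m_{r_k}(e,g)\to p_x(g)\,d\mu(x)\qquad\forall g\in\Gamma,
\]
with $0\le p_x(g)\le C\,\sfd(e,g)$. For $\mu$-a.e.\ $x$, the function $p_x$ satisfies \eqref{eq:p} with $L=L_x$, for all $g,h\in\Gamma$ and $Y\in V'$. Indeed, the three conditions come from the triangle inequality for $m_r$, from \eqref{eq:signed}, and from taking negative parts in \eqref{eq:horizontal}.

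Subadditivity gives $|p_x(g)-p_x(h)|\le C\,\sfd(g,h)$. So $p_x$ extends continuously to $\G$, and the extension satisfies \eqref{eq:p}. By Lemma~\ref{lem:algebra}, $p_x=L_x^-$. This limit does not depend on the subsequence, hence $m_r(e,g)\to L_x(g)^-\,d\mu(x)$ for $g\in\Gamma$. By the mass bound, $g\mapsto m_r(e,g)$ is Lipschitz in total variation, uniformly in $r$. The convergence therefore holds for every $g$, and we take $g=a^{-1}b$.
\end{proof}

\begin{proposition}\label{prop:Carnot}
Every sub-Finsler Carnot group has property (R).
\end{proposition}
\begin{proof}
Fix $\tau\in(0,1)$ and let
\[
E_r:=\big\{x:\ \mm(A\cap B_{\tau r}(x))>\tfrac12\mm(B_{\tau r}(x))\big\}.
\]
If $x\in A\Delta E_r$, the mean of $|\chi(x\,\delta_rg)-\chi(x)|$ over $g\in B_\tau(e)$ is at least $1/2$. The mass bound of Lemma~\ref{lem:quotients} gives $\mm(A\Delta E_r)\le4C\tau r\,\Per(A)$.

Put $\Omega:=B_{1+\tau}(e)$ and $c:=\mm(B_\tau(e))/2$. If $x\in\partial^rE_r$, the function $g\mapsto\chi(x\,\delta_rg)$ takes each of the values $0$ and $1$ on a subset of $\Omega$ of measure at least $c$. Let $Y\in V_1$ with $\|Y\|\le1$, and let $h:=\exp((1+\tau)Y)$. We distinguish the cases $\chi(x\,\delta_rh)=0$, $\chi(x\,\delta_rh^{-1})=1$, and the case in which neither holds. This leads to
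\[
\frac{\chi_{\partial^rE_r}}r\,\mm\le m_r(h,h^{-1})+\frac1c\int_\Omega\big[m_r(g,h)+m_r(h^{-1},g)\big]\,d\mm(g).
\]
By Lemma~\ref{lem:quotients} and dominated convergence, the right-hand side converges narrowly. In particular the left-hand side is bounded and tight as $r\downarrow0$. Since $|L_x|\le1+\tau$ on $\Omega$ and $L_x(h)=(1+\tau)\langle\nu(x),Y\rangle$, each of its limit points $\beta$ satisfies
\[
\beta\le2(1+\tau)\Big[1+\frac{\mm(\Omega)}c\big(1-\langle\nu,Y\rangle\big)\Big]\mu .
\]
The measure $\beta$ does not depend on $Y$. Taking the pointwise infimum of the densities over a countable dense subset of the unit ball of $V_1$, we get $\beta\le2(1+\tau)\mu$. Hence
\[
\limsup_{r\downarrow0}\frac{\mm(\partial^rE_r)}{2r}\le(1+\tau)\Per(A),
\]
and \eqref{eq:Rtau} is proved.
\end{proof}

\begin{corollary}\label{cor:final}
Statement (II) of the Introduction holds. In $\RCD(K,N)$ spaces with $N<\infty$ and in sub-Finsler Carnot groups, statement (III) holds, and every $A\in\cP$ satisfying \eqref{eq:sigma} with a finite $\sigma\ll\Per(A,\cdot)$ has Minkowski content equal to $\Per(A)$.
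\end{corollary}
\begin{proof}
By Propositions~\ref{prop:RCD} and~\ref{prop:Carnot} all these spaces have property (R), so Theorem~\ref{thm:BV} gives (II). The $\RCD(K,N)$ spaces are geodesic PI spaces by \cite{St,Ra}, and so are Carnot groups by \cite{Je}. The remaining assertions follow from Theorems~\ref{thm:full} and~\ref{thm:criterion}.
\end{proof}

\section{Some open problems}

In infinite-dimensional $\RCD(K,\infty)$ spaces we have obtained equality only for the lower contents. We do not know whether (III) holds there, even for Gaussian measures on Hilbert spaces. The obstacle is that Proposition~\ref{prop:ekeland} and the covering argument of Theorem~\ref{thm:criterion} both use the doubling property.

It would also be useful to know which other spaces have property (R). By Remark~\ref{rem:example} and Theorem~\ref{thm:BV}, being a geodesic PI space is not enough. Natural candidates are ${\rm CD}(K,N)$ spaces, where the linear heat flow is missing, and sub-Riemannian manifolds, where Lemma~\ref{lem:algebra} would have to be applied to the tangent groups.

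\end{document}
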